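\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathbb{#1}}
\newcommand{\md}[1]{\mathfrak{#1}}
\newcommand{\FL}{\mathbf{FL_{ew}}}
\newcommand{\Luk}{\textnormal{\L}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof for modal many-valued logics]{A short proof of the undecidability and non-axiomatizability of modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidal proved that the global modal logics of a large family of classes of residuated chains are undecidable and, by a further argument, that the global modal \L ukasiewicz and Product logics are not recursively axiomatizable. We obtain both theorems, in full generality, from one short argument that inspects a single path of a Kripke model. The only external result it uses is the undecidability of the Post Correspondence Problem. We finish by showing that the algebras need not be linearly ordered, and that over chains one propositional variable is enough.
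\end{abstract}

\maketitle

\section{Introduction}

Modal logic reasons about what holds at accessible states, and many-valued logic allows statements to hold to a degree. The two are combined, following Fitting \cite{Fi91} and H\'ajek \cite{Ha98}, by evaluating formulas at the worlds of a Kripke frame in a residuated lattice, with $\Box$ and $\Diamond$ read as the infimum and the supremum over the successors. The \L ukasiewicz and Product algebras on $[0,1]$ give two of the main examples. Complete calculi with infinitary rules are known for the first \cite{HaTe13} and, with added truth constants, for the second \cite{ViEsGo17}.

Undecidability appeared early in the neighboring field of fuzzy description logics, where the words of a Post correspondence instance were coded as truth values \cite{BaPe11,CeSt13,BoDiPe15}. For modal logics over classical frames, Vidal coded words as powers of one element of the algebra. She treated local consequence over transitive frames in \cite{Vi21}, and global consequence in \cite{Vi22}. The latter paper shows that the global logic of a class of weakly saturated chains with no common bound on contractivity is undecidable. This holds in three variables, over any class of frames that contains the finite paths. It also shows that the global \L ukasiewicz and Product logics are not recursively enumerable.

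The undecidability proof in \cite{Vi22} takes a countermodel, unravels it, bounds its height, cuts it down to a path and decodes a solution from it, by way of seven auxiliary statements. Non-axiomatizability is then derived in stages. The logics of finite models come first, using the decidability of the propositional logics. The \L ukasiewicz case follows from H\'ajek's theorem on witnessed first-order models \cite{Ha05} and a second reduction. The Product case takes a third reduction, based on \cite{BaHaKrSv98}.

We give a proof that needs none of these constructions. We keep three of Vidal's ideas: the premise that performs concatenation in the exponent, the finite model built from a solution, and the use of weak saturation against infinite paths. The simplification comes from the following changes.
\begin{itemize}
\item The conclusion of the rule becomes $(x\wedge y)\to(x\vee y)z$. It holds by mere monotonicity when $x$ and $y$ are powers of $z$ with different exponents. So we never estimate an implication between powers, or recover an exponent from a truth value.
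\item We check this conclusion directly in an arbitrary model of the premises, by reading the values along any one maximal path. The model is never transformed, so there is no preservation of truth values to prove.
\item The reduction sends the \emph{unsolvable} instances to the valid rules, and this alone excludes recursive enumerability. The same observation applies to the reduction in \cite[Theorem 3.2]{Vi22}, although it is not used there.
\end{itemize}

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:undec} contains the whole argument, and Section \ref{sec:ax} specializes it to the \L ukasiewicz and Product logics. Section \ref{sec:ref}, on which nothing else depends, gives two strengthenings.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
An \term{$\FL$-algebra} $\alg A=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a commutative monoid operation $\cdot$, whose unit is the top element $1$, such that $ab\le c$ if and only if $a\le b\to c$. It is
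\begin{itemize}
\item a \term{chain} if its order is linear;
\item \term{$n$-contractive} if $a^{n+1}=a^n$ for all $a\in A$;
\item \term{weakly saturated} if $ba=b$ whenever $b\le a^n$ for all $n\geq 1$.
\end{itemize}
\end{definition}

We put $a^0=1$ and $a\leftrightarrow b=(a\to b)(b\to a)$. The product is monotone, so $1\ge a\ge a^2\ge\cdots$. Moreover, $a\to b=1$ exactly when $a\le b$, and $a\leftrightarrow b=1$ exactly when $a=b$. Formulas are built from variables with the operations above and the unary operators $\Box$ and $\Diamond$.

\begin{definition}
An \term{$\alg A$-Kripke model} $\md M=\langle W,R,e\rangle$ consists of a frame, that is, a non-empty set $W$ with a relation $R\subseteq W\times W$, and a value $e(w,p)\in A$ for each world $w$ and variable $p$. Propositional connectives are computed in $\alg A$ at each world, and
\[e(w,\Box\psi)=\bigwedge_{Rww'}e(w',\psi),\qquad e(w,\Diamond\psi)=\bigvee_{Rww'}e(w',\psi).\]
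The model is \term{safe} if all these infima and suprema exist. We write $\md M\models\psi$ if $e(w,\psi)=1$ for every $w\in W$, and likewise for sets of formulas.
\end{definition}

Finite models are safe. At a world without successors, $\Box\psi$ has value $1$ and $\Diamond\psi$ has value $0$.

For a class of frames $\cl F$ and a class of algebras $\cl A$, let $\cl F_{\cl A}$ be the class of safe models with frame in $\cl F$ and algebra in $\cl A$. We denote it by $K\cl A$ when $\cl F$ consists of all frames, and by $\omega K\cl A$ when $\cl F$ consists of all finite frames. We let $\cl L$ be the class of \term{finite paths}, the frames isomorphic to $k\to k-1\to\cdots\to 1$ for some $k\ge1$.

\begin{definition}
Let $\cl C$ be a class of safe models and $\Gamma\cup\{\psi\}$ a finite set of formulas. The \term{global consequence} $\Gamma\vdash_{\cl C}\psi$ holds if $\md M\models\Gamma$ implies $\md M\models\psi$ for every $\md M\in\cl C$.
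\end{definition}

The logic $\vdash_{\cl C}$ is called decidable, or recursively enumerable, if the set of these finite pairs $\langle\Gamma,\psi\rangle$ is so. It is \term{axiomatizable} if it coincides with derivability by substitution instances of a recursive set of finitary rules. An axiomatizable logic is recursively enumerable, since its derivations can be listed.

\begin{definition}
An instance $P$ of the \term{Post Correspondence Problem} is a list of pairs $\langle u_1,v_1\rangle,\dots,\langle u_n,v_n\rangle$ of non-empty words over a finite alphabet. A \term{solution} is a sequence of indexes $i_1,\dots,i_k$, with $k\ge1$, such that $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$.
\end{definition}

It is undecidable whether an instance has a solution \cite{Po46}. The solvable instances are recursively enumerable by exhaustive search, so \emph{the unsolvable instances are not recursively enumerable}.

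We name the letters $1,\dots,s-1$. For a word $u$, we write $|u|$ for its length and $\overline u$ for the number it denotes in base $s$, the empty word denoting $0$. Then $\overline{uv}=s^{|v|}\overline u+\overline v$. Since the digit $0$ is not used, different words denote different numbers.

\section{Undecidability of the global logics}\label{sec:undec}

Throughout this section, $\cl A$ is a class of weakly saturated $\FL$-chains which contains, for each $n\geq 1$, an algebra that is not $n$-contractive. These are the hypotheses of \cite[Theorem 3.1]{Vi22}.

\begin{theorem}\label{th:main}
For every class of frames $\cl F\supseteq\cl L$, the logic $\vdash_{\cl F_{\cl A}}$ is not recursively enumerable, and hence is undecidable. The same holds for its three-variable fragment. In particular, this applies to $\vdash_{K\cl A}$ and $\vdash_{\omega K\cl A}$.
\end{theorem}

We obtain it from the following reduction.

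\begin{theorem}\label{th:red}
Let $\varphi=(x\wedge y)\to(x\vee y)z$. From an instance $P$ one can compute a finite set $\Gamma_P$ of formulas in $x,y,z$ such that:
\begin{enumerate}
\item[(a)] if $P$ has a solution, then $\Gamma_P\nvdash_{\cl L_{\cl A}}\varphi$;
\item[(b)] if $P$ has no solution, then $\Gamma_P\vdash_{K\cl A}\varphi$.
\end{enumerate}
\end{theorem}

Indeed, $\cl L_{\cl A}\subseteq\cl F_{\cl A}\subseteq K\cl A$, so $\Gamma_P\vdash_{\cl F_{\cl A}}\varphi$ holds if and only if $P$ has no solution. An enumeration of the logic, or of its three-variable fragment, would therefore enumerate the unsolvable instances. Thus Theorem \ref{th:red} implies Theorem \ref{th:main}.

For a non-empty word $v$, consider the term $t_v(p,z)=p^{s^{|v|}}z^{\overline v}$. It appends $v$ to the exponent: for all elements $a,b$ of an $\FL$-algebra and every word $u$, possibly empty,
\begin{equation}\label{eq:t}
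t_v(a^{\overline u},a)=a^{\overline{uv}}\qquad\text{and}\qquad t_v(b,a)\le ba.
\end{equation}
The inequality holds because both exponents in $t_v$ are positive. Let $\Gamma_P$ consist of the formulas
\begin{enumerate}
\item[(P1)] $\Diamond x\to\Box x$ \ and \ $\Diamond y\to\Box y$;
\item[(P2)] $\Diamond z\to z$ \ and \ $z\to\Box z$;
\item[(P3)] $\displaystyle\bigvee_{1\le i\le n}\Big(\big(x\leftrightarrow t_{u_i}(\Box x,z)\big)\wedge\big(y\leftrightarrow t_{v_i}(\Box y,z)\big)\Big)$.
\end{enumerate}
Formula (P3) is the one in \cite{Vi22}, and (P1) and (P2) are variants of the other premises used there.

\begin{proof}[Proof of Theorem \ref{th:red}(a)]
Let $i_1,\dots,i_k$ be a solution, and put $r=\overline{u_{i_1}\cdots u_{i_k}}=\overline{v_{i_1}\cdots v_{i_k}}$. Choose $\alg A\in\cl A$ and $a\in A$ with $a^{r+1}<a^r$. On the path $k\to\cdots\to1$, let
\[e(j,x)=a^{\overline{u_{i_1}\cdots u_{i_j}}},\qquad e(j,y)=a^{\overline{v_{i_1}\cdots v_{i_j}}},\qquad e(j,z)=a.\]
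Each world has at most one successor and $z$ is constant, so (P1) and (P2) hold everywhere. By \eqref{eq:t}, the disjunct of (P3) with index $i_j$ holds at the world $j$. This includes $j=1$, where $\Box x$ and $\Box y$ have value $1=a^0$. However, $e(k,\varphi)=a^r\to a^{r+1}\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}(b)]
Let $\md M\in K\cl A$ satisfy $\Gamma_P$, and let $w_0$ be any world. Choose successors $w_0\,R\,w_1\,R\,w_2\cdots$ for as long as possible, allowing repetitions. Put $x_j=e(w_j,x)$, $y_j=e(w_j,y)$ and $a=e(w_0,z)$. If the path stops, at a world $w_k$ without successors, put also $x_{k+1}=y_{k+1}=1$. We have to show that
\begin{equation}\label{eq:goal}
x_0\wedge y_0\le(x_0\vee y_0)\,a.
\end{equation}

Whenever $Rww'$, we have $e(w,\Box p)\le e(w',p)\le e(w,\Diamond p)$ for each variable $p$. Hence, along the path, (P2) gives $e(w_j,z)=a$, and (P1) gives $e(w_j,\Box x)=x_{j+1}$ and $e(w_j,\Box y)=y_{j+1}$. By our convention, the last two equalities also hold at a final world. Since the algebra is a chain, some disjunct of (P3) has value $1$ at $w_j$. Calling its index $i_j$, we get
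\begin{equation}\label{eq:rec}
x_j=t_{u_{i_j}}(x_{j+1},a)\qquad\text{and}\qquad y_j=t_{v_{i_j}}(y_{j+1},a).
\end{equation}

Suppose that the path is infinite. By \eqref{eq:t} and \eqref{eq:rec}, $x_j\le x_{j+1}a$ for all $j$, and so $x_0\le a^j$ for all $j$. Weak saturation yields $x_0=x_0a$, which implies \eqref{eq:goal}.

Suppose that the path stops at $w_k$. Starting from $x_{k+1}=y_{k+1}=a^0$, equations \eqref{eq:t} and \eqref{eq:rec} give $x_0=a^m$ and $y_0=a^{m'}$, where $m=\overline{u_{i_k}\cdots u_{i_0}}$ and $m'=\overline{v_{i_k}\cdots v_{i_0}}$. As $P$ has no solution, $m\ne m'$. If $m>m'$ then $x_0\le y_0a$, and if $m'>m$ then $y_0\le x_0a$. Either inequality implies \eqref{eq:goal}.
\end{proof}

\section{Non-axiomatizability of the \L ukasiewicz and Product logics}\label{sec:ax}

The standard \L ukasiewicz algebra $[0,1]_{\Luk}$ and the standard Product algebra $[0,1]_\Pi$ are the $\FL$-chains on the real unit interval whose products are $\max\{0,a+b-1\}$ and ordinary multiplication, respectively. We write $K\Luk$ and $K\Pi$ for the classes of all Kripke models over them.

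\begin{theorem}\label{th:ax}
None of $\vdash_{K\Luk}$, $\vdash_{K\Pi}$, $\vdash_{\omega K\Luk}$ and $\vdash_{\omega K\Pi}$ is recursively enumerable. Hence none of them is axiomatizable.
\end{theorem}

\begin{proof}
In both algebras the powers of any $a<1$ tend to $0$. So if $b\le a^n$ for all $n$, then $a=1$ or $b=0$, and in either case $ba=b$. Also, in both algebras the element $a=n/(n+1)$ satisfies $a^{n+1}<a^n$, for each $n\ge1$. Theorem \ref{th:main} therefore applies to $\cl A=\{[0,1]_{\Luk}\}$ and to $\cl A=\{[0,1]_\Pi\}$.
\end{proof}

\section{Linearity and the number of variables}\label{sec:ref}

The undecidability and non-axiomatizability theorems of \cite{Vi22} are now proven. We add two strengthenings. For transitive local consequence, Vidal conjectured in \cite[Section 3]{Vi21} that the algebras need not be linearly ordered. The corresponding fact for global consequence can be read off the proof above.

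\begin{corollary}
Theorems \ref{th:main} and \ref{th:red} remain true if the members of $\cl A$ are not required to be chains.
\end{corollary}

\begin{proof}
Linearity was used only in part (b), to select a true disjunct of (P3). Before that step we knew that, for each world $w_j$ of the path, the algebra $\alg A$ of the model satisfies
\[\bigvee_{1\le i\le n}\Big(\big(x_j\leftrightarrow t_{u_i}(x_{j+1},a)\big)\wedge\big(y_j\leftrightarrow t_{v_i}(y_{j+1},a)\big)\Big)=1.\]
These equations contain no modalities, so they pass to the quotients of $\alg A$. Now $\alg A$ is a subdirect product of subdirectly irreducible $\FL$-algebras, and in these $b\vee c=1$ implies $b=1$ or $c=1$ (see \cite{On10}). In each factor our argument gives $x_j\le x_{j+1}a$ for all $j$, and it gives \eqref{eq:goal} if the path is finite. These inequalities then hold in $\alg A$. If the path is infinite, we apply weak saturation in $\alg A$ itself, as before.
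\end{proof}

For chains, the three variables can be stored at consecutive worlds of a longer path. Simulating variables by modal formulas in one variable is a familiar device in classical modal logic, see for instance \cite{Hal95}.

\begin{corollary}
Let $\cl A$ be as in Section \ref{sec:undec} and let $\cl F\supseteq\cl L$. Then the one-variable fragment of $\vdash_{\cl F_{\cl A}}$ is not recursively enumerable.
\end{corollary}

\begin{proof}
Put $x^*=p$, $y^*=\Box p$, $z^*=\Box^2p$, and $q^*=1$ for every other variable $q$. Extend $*$ to all formulas so that it commutes with the propositional connectives, with $(\Box\psi)^*=\Box^4\psi^*$ and $(\Diamond\psi)^*=\Diamond^4\psi^*$. Let
\[g=p\vee\Box p\vee\Box^2p,\qquad \Delta_P=\{\Diamond^4g\to g\}\cup\{g\vee\gamma^*\colon\gamma\in\Gamma_P\}.\]
It suffices to prove (a) and (b) of Theorem \ref{th:red} with $\Delta_P$ and $g\vee\varphi^*$ in place of $\Gamma_P$ and $\varphi$.

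Let $\md N=\langle W,R,e\rangle\in K\cl A$ satisfy $\Diamond^4g\to g$. The set $W'=\{w\colon e(w,g)<1\}$ is then closed under the fourfold composite $R^4$. If $W'$ is empty, then $\md N\models g\vee\varphi^*$. Otherwise, let $\md N'$ be the model on $W'$ with relation $R^4$ and evaluation $e'(w,q)=e(w,q^*)$. Four nested infima or suprema along $R$ amount to one along $R^4$. So, by induction on $\psi$, the value $e'(w,\psi)$ exists and equals $e(w,\psi^*)$. As the algebra is a chain, it follows that
\begin{equation}\label{eq:tr}
\md N\models g\vee\psi^*\quad\text{if and only if}\quad\md N'\models\psi.
\end{equation}
Thus $\Gamma_P\vdash_{K\cl A}\varphi$ implies $\Delta_P\vdash_{K\cl A}g\vee\varphi^*$, which gives (b).

For (a), take the model built from a solution in Section \ref{sec:undec}. Form a model $\md N$ on a path by replacing each world $j$ with four consecutive worlds, at which $p$ takes the values $e(j,x)$, $e(j,y)$, $a$, $1$, in this order. Then $g$ has value $a<1$ at the first world of each block and value $1$ at the other three. Hence $\md N\models\Diamond^4g\to g$, and $\md N'$ is a copy of the original model as regards $x,y,z$. By \eqref{eq:tr}, $\md N$ satisfies $\Delta_P$ but not $g\vee\varphi^*$.
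\end{proof}

\begin{thebibliography}{99}

\bibitem{BaPe11} F. Baader and R. Pe\~naloza. On the undecidability of fuzzy description logics with GCIs and product t-norm. In \emph{Frontiers of Combining Systems}, LNCS 6989, pages 55--70. Springer, 2011.

\bibitem{BaHaKrSv98} M. Baaz, P. H\'ajek, J. Kraj\'i\v{c}ek, and D. \v{S}vejda. Embedding logics into product logic. \emph{Studia Logica}, 61:35--47, 1998.

\bibitem{BoDiPe15} S. Borgwardt, F. Distel, and R. Pe\~naloza. The limits of decidability in fuzzy description logics with general concept inclusions. \emph{Artificial Intelligence}, 218:23--55, 2015.

\bibitem{CeSt13} M. Cerami and U. Straccia. On the (un)decidability of fuzzy description logics under \L ukasiewicz t-norm. \emph{Information Sciences}, 227:1--21, 2013.

\bibitem{Fi91} M. Fitting. Many-valued modal logics. \emph{Fundamenta Informaticae}, 15:235--254, 1991.

\bibitem{Ha98} P. H\'ajek. \emph{Metamathematics of Fuzzy Logic}. Kluwer, 1998.

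\bibitem{Ha05} P. H\'ajek. Making fuzzy description logic more general. \emph{Fuzzy Sets and Systems}, 154:1--15, 2005.

\bibitem{Hal95} J. Y. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. \emph{Artificial Intelligence}, 75:361--372, 1995.

\bibitem{HaTe13} G. Hansoul and B. Teheux. Extending \L ukasiewicz logics with a modality: algebraic approach to relational semantics. \emph{Studia Logica}, 101:505--545, 2013.

\bibitem{On10} H. Ono. Logics without the contraction rule and residuated lattices. \emph{Australasian Journal of Logic}, 8:50--81, 2010.

\bibitem{Po46} E. L. Post. A variant of a recursively unsolvable problem. \emph{Bulletin of the American Mathematical Society}, 52:264--268, 1946.

\bibitem{Vi21} A. Vidal. On transitive modal many-valued logics. \emph{Fuzzy Sets and Systems}, 407:97--114, 2021. arXiv:1904.01407.

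\bibitem{Vi22} A. Vidal. Undecidability and non-axiomatizability of modal many-valued logics. \emph{The Journal of Symbolic Logic}, 87(4):1576--1605, 2022. arXiv:2101.08767.

\bibitem{ViEsGo17} A. Vidal, F. Esteva, and L. Godo. On modal extensions of product fuzzy logic. \emph{Journal of Logic and Computation}, 27:299--336, 2017.

\end{thebibliography}

\end{document}
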